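\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dvol}{\operatorname{dvol}}

\title{Small scale equidistribution on the torus by way of cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lester and Rudnick proved that almost all members of an orthonormal basis of Laplace eigenfunctions on the flat torus $\TT^d$ equidistribute in every ball of radius $r>\lambda^{-\frac1{2(d-1)}+o(1)}$. We give a short, self-contained proof for all $d\ge2$, in which the $o(1)$ is explicit. We estimate the mass of cubes by direct integration and then tile each ball by cubes. No extremal functions or smoothing are needed, and the only arithmetic is one linear congruence.
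\end{abstract}

\maketitle

\section{Introduction}

\subsection{The semiclassical eigenfunction hypothesis}
Consider an orthonormal basis $\{\psi_n\}$ of Laplace eigenfunctions, $-\Delta\psi_n=\lambda_n\psi_n$, on a compact Riemannian manifold with volume normalized to be one. A subsequence has \emph{density one} if the proportion of the $\psi_n$ with $\lambda_n\le\Lambda$ that belong to it tends to $1$ as $\Lambda\to\infty$. When the geodesic flow is ergodic, the measures $|\psi_n|^2\dvol$ tend to $\dvol$ along such a subsequence \cite{Sh,Ze,CdV}. Marklof and Rudnick \cite{MR} reached the same conclusion for rational polygons and flat tori.

Berry's hypothesis \cite{Be} leads one to ask whether the mass stays uniform on balls that shrink with $n$, but remain large compared with the Planck scale $\lambda_n^{-1/2}$. Results of this kind are due to Luo and Sarnak \cite{LS} for the modular surface and, at logarithmic scales, to Han \cite{Han} and Hezari and Rivi\`ere \cite{HRneg} in negative curvature.

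\subsection{Small scale equidistribution on the flat torus}
From now on we work on $\TT^d=\R^d/2\pi\Z^d$ with $d\ge2$ and $\dvol=dx/(2\pi)^d$. Here Hezari and Rivi\`ere \cite{HRtor} treated balls shrinking at a polynomial rate. Lester and Rudnick \cite[Theorem 1.1]{LR} then proved equidistribution along a density one subsequence, uniformly over all balls of radius $r>\lambda_n^{-\frac1{2(d-1)}+o(1)}$. For $d=2$ this is essentially the Planck scale. For $d\ge3$ the exponent is optimal, by a construction of Bourgain \cite[Theorem 4.1]{LR}.

Our purpose is to give a simpler proof of the Lester--Rudnick theorem, which we obtain in the following form. Here $B(y,r)$ is a geodesic ball whose radius is at most the diameter $\pi\sqrt d$ of $\TT^d$.

\begin{theorem}\label{thm:main}
Fix $d\ge2$ and an orthonormal basis $\{\psi_n\}$ of $L^2(\TT^d,\dvol)$ made of eigenfunctions. For $\lambda_n>1$ put
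\[
\mathcal B_n=\Big\{B(y,r)\subset\TT^d:\ r\ge\lambda_n^{-\frac1{2(d-1)}}(\log\lambda_n)^{\frac{d+2}{d-1}}\Big\}.
\]
There is a density one subsequence along which
\[
\sup_{B\in\mathcal B_n}\left|\frac1{\vol(B)}\int_B|\psi_n|^2\dvol-1\right|\longrightarrow0 .
\]
More precisely, along this subsequence every $B=B(y,r)\in\mathcal B_n$ satisfies
\begin{equation}\label{eq:rate}
\left|\frac1{\vol(B)}\int_B|\psi_n|^2\dvol-1\right|
\ll\left(\frac{(\log\lambda_n)^{d+1}}{r^{d-1}\sqrt{\lambda_n}}\right)^{1/d}
\le(\log\lambda_n)^{-1/d}.
\end{equation}
\end{theorem}

The proof in \cite{LR} treats radii $r>\lambda_n^{-\theta}$ for each fixed $\theta<\frac1{2(d-1)}$, with a power saving in the error. Theorem~\ref{thm:main} covers all these ranges with one subsequence, and \eqref{eq:rate} again saves a power in each. We have not tried to optimize the logarithms.

For $d=2$, Granville and Wigman \cite{GW} gave another proof, based on Bessel functions and the spacing of lattice points on almost all circles. They reach a smaller power of the logarithm for almost all eigenvalues. There are also versions of the theorem for a single eigenspace, due to Lester and Rudnick \cite[Theorem 1.2]{LR} for $d=3,4$ and to Sardari \cite{Sa} for $d\ge5$. These rest on the arithmetic of quadratic forms and are not reproved here.

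\subsection{Discrepancy}
Regard $\psi_n$ as a periodic function on $\R^d$. By a \emph{cube} we mean a cube $Q\subset\R^d$ with edges parallel to the axes and side length $0<\ell(Q)\le2\pi$. We attach to each eigenfunction the number
\begin{equation}\label{eq:D}
D_n=\sup_Q\frac1{\ell(Q)}\left|\int_Q\big(|\psi_n(x)|^2-1\big)\,dx\right|,
\end{equation}
which controls all positions and all scales at once. We will show that its mean over $\lambda_n\le\Lambda$ is $O(\Lambda^{-1/2}(\log\Lambda)^d)$. For most $n$, then, a cube of side $\ell$ has mass $\ell^d+O(\ell\lambda_n^{-1/2+o(1)})$. The main term dominates once $\ell^{d-1}>\lambda_n^{-1/2+o(1)}$, which accounts for the exponent in Theorem~\ref{thm:main}.

\subsection{About the proof}
The argument of \cite{LR} imports two results. One is the existence of Beurling--Selberg majorants and minorants for a ball \cite{Ha,HV}, which serve to cut off high frequencies. The other is an asymptotic count, from the geometry of numbers, of lattice points in a hyperplane. The latter is also used in the variance estimates of \cite{HRhyp}.

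Working with \eqref{eq:D} makes both unnecessary. The integral of an exponential over a cube is a product of $d$ one-dimensional integrals. One factor cancels $\ell(Q)$, and each of the others contributes only a harmonic sum. So no frequency has to be cut off, and there is no truncation parameter to balance against the radius. A congruence in two coordinates then suffices for the lattice point count. Balls enter only at the end, through the positivity of $|\psi_n|^2$.

Two ideas come from \cite[\S2]{LR}: averaging over the basis to reduce to pairs of lattice points of equal length, and removing a common divisor from their difference. Both steps are carried out in full below. The product weights are familiar from the Erd\H os--Tur\'an--Koksma inequality, and passing from boxes to convex sets is a classical device of discrepancy theory; see \cite[Chapter 2]{KN}.

\subsection{Notation}
We write $f\ll g$ or $f=O(g)$ when $|f|\le Cg$ with $C$ depending only on $d$. The Lebesgue measure of $K\subset\R^d$ is $|K|$, and $e_\mu(x)=e^{i\langle\mu,x\rangle}$ for $\mu\in\Z^d$.

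\section{Small scale equidistribution}

\subsection{The discrepancy over cubes}

\begin{proposition}\label{prop:cubes}
For $\Lambda\ge2$,
\[
\sum_{\lambda_n\le\Lambda}D_n\ll\Lambda^{(d-1)/2}(\log\Lambda)^d .
\]
\end{proposition}

\begin{proof}
Put $R=\sqrt\Lambda$, and for $\zeta\in\Z^d$ let
\[
w(\zeta)=\sup_Q\frac1{\ell(Q)}\left|\int_Qe_\zeta\,dx\right|,\qquad
N(\zeta)=\#\{\mu\in\Z^d:|\mu|=|\mu-\zeta|\le R\}.
\]
Write $\psi_n=\sum_{|\mu|^2=\lambda_n}c_n(\mu)e_\mu$, where $c_n(\mu)=\langle\psi_n,e_\mu\rangle$. The diagonal terms of $|\psi_n|^2$ add up to $1$, so
\[
D_n\le\sum_{\substack{|\mu|^2=|\nu|^2=\lambda_n\\ \mu\ne\nu}}|c_n(\mu)c_n(\nu)|\,w(\mu-\nu).
\]
Bessel's inequality gives $\sum_n|c_n(\mu)|^2\le1$, hence $\sum_n|c_n(\mu)c_n(\nu)|\le1$ by Cauchy--Schwarz. Therefore
\begin{equation}\label{eq:average}
\sum_{\lambda_n\le\Lambda}D_n\le\sum_{0<|\zeta|\le2R}w(\zeta)N(\zeta).
\end{equation}
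Both $w$ and $N$ are invariant under permutations and sign changes of the coordinates. At the cost of a constant factor, we may thus sum only over $\zeta_1\ge\dots\ge\zeta_d\ge0$. Write
\[
(\zeta_1,\zeta_2)=(ga,gb),\qquad 1\le g,a\le2R,\quad 0\le b\le a,\quad\gcd(a,b)=1 .
\]

For an integer $k\ge0$, the integral of $e^{iku}$ over an interval of length $\ell\le2\pi$ has modulus at most $\min(\ell,2/k)\le2\pi/(1+k)$. Use the bound $\ell$ in the variable $x_2$, and the bound $2\pi/(1+k)$ in the other variables. This gives
\begin{equation}\label{eq:w}
w(\zeta)\ll\frac1{ga}\prod_{j=3}^d\frac1{1+\zeta_j},
\end{equation}
the product being empty if $d=2$.

The condition $|\mu|=|\mu-\zeta|$ says that $2\langle\mu,\zeta\rangle=|\zeta|^2$. Once $\mu_3,\dots,\mu_d$ are chosen, in $O(R^{d-2})$ ways, it fixes $a\mu_1+b\mu_2$. Then $\mu_2$ lies in a single class modulo $a$, and it determines $\mu_1$. This leaves at most $1+2R/a\le4R/a$ choices, so
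\begin{equation}\label{eq:N}
N(\zeta)\ll R^{d-1}/a .
\end{equation}

There are at most $2a$ values of $b$ for each $a$. By \eqref{eq:w} and \eqref{eq:N}, the right side of \eqref{eq:average} is therefore
\[
\ll R^{d-1}\bigg(\sum_{g\le2R}\frac1g\bigg)\bigg(\sum_{a\le2R}\frac{2a}{a^2}\bigg)\bigg(\sum_{0\le k\le2R}\frac1{1+k}\bigg)^{d-2}
\ll R^{d-1}(\log\Lambda)^d .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We state the tiling step for convex sets, so that it also covers balls which wrap around the torus.

\begin{lemma}\label{lem:tile}
Let $K\subset\R^d$ be a compact convex set containing $[-s,s]^d$, where $0<s\le\pi$. If $0<t<1$ and $D_n\le t^ds^{d-1}$, then for every $y\in\R^d$,
\[
(1-t)^{d+1}\le\frac1{|K|}\int_{y+K}|\psi_n|^2\,dx\le(1+t)^{d+1}.
\]
\end{lemma}

\begin{proof}
Tile $\R^d$ by cubes of side $\ell=ts$. Since $\ell D_n\le t\ell^d$, the integral of $|\psi_n|^2$ over each tile lies between $(1-t)\ell^d$ and $(1+t)\ell^d$. Two points of one tile differ by an element of $[-\ell,\ell]^d\subset tK$. By convexity, the tiles meeting $y+K$ lie in $y+(1+t)K$, and the tiles meeting $y+(1-t)K$ lie in $y+K$. The first family covers $y+K$ and has total volume at most $(1+t)^d|K|$, which gives the upper bound. The second has total volume at least $(1-t)^d|K|$, which gives the lower bound.
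\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $h(\lambda)=\lambda^{-1/2}(\log\lambda)^{d+1}$ is decreasing for $\lambda\ge e^{2d+2}$. Keep those $n$ for which $\lambda_n\ge e^{2d+2}$ and $D_n\le h(\lambda_n)$. For large $\Lambda$, Proposition~\ref{prop:cubes} shows that the number of discarded $n$ with $\lambda_n\le\Lambda$ is at most
\[
O(1)+\frac1{h(\Lambda)}\sum_{\lambda_n\le\Lambda}D_n\ll\frac{\Lambda^{d/2}}{\log\Lambda}.
\]
Since $\#\{n:\lambda_n\le\Lambda\}=\#\{\mu\in\Z^d:|\mu|^2\le\Lambda\}\gg\Lambda^{d/2}$, the subsequence we keep has density one.

Take $n$ in this subsequence and $B(y,r)\in\mathcal B_n$. Up to a null set, $B(y,r)$ is the injective image in $\TT^d$ of $y+K$, where
\[
K=\{x\in[-\pi,\pi]^d:|x|\le r\}.
\]
This set is convex and contains $[-s,s]^d$ with $s=r/\sqrt d\le\pi$. Put $t=(h(\lambda_n)/s^{d-1})^{1/d}$, so that $D_n\le t^ds^{d-1}$. The definition of $\mathcal B_n$ gives $t\ll(\log\lambda_n)^{-1/d}$. Thus $t<1$ after discarding finitely many more $n$, independently of the ball. By Lemma~\ref{lem:tile}, the average of $|\psi_n|^2$ over $B(y,r)$ is $1+O(t)$, which is \eqref{eq:rate}.
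\end{proof}

\begin{remark}
The roundness of the ball played no role. By Lemma~\ref{lem:tile}, the same subsequence satisfies \eqref{eq:rate} for the average of $|\psi_n|^2$ over any convex body in $\R^d$ that contains a ball of radius $r$, with $r$ in the range of Theorem~\ref{thm:main}.
\end{remark}

\begin{remark}
Proposition~\ref{prop:cubes} is sharp apart from the logarithms. The eigenfunctions $\sqrt2\cos(x_1)\,e^{i(\mu_2x_2+\dots+\mu_dx_d)}$ are orthonormal, and $\gg\Lambda^{(d-1)/2}$ of them have eigenvalue at most $\Lambda$. Each has $|\psi|^2-1=\cos2x_1$, and so has discrepancy $\gg1$.
\end{remark}

\end{document}
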